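\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We give a short proof of Baur and Draisma's classification of the secant
dimensions of homogeneous projective varieties of dimension at most $3$.
One argument covers all varieties and all equivariant embeddings: at the
first number of general double points that fail to impose independent
conditions, every divisor singular at these points is a sum of two
divisors that both pass through all of them. This turns defectivity into
an inequality between three values of Weyl's dimension formula, which we
solve by hand. No degenerations, inductions over the degree, pictures or
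computer calculations are needed.
\end{abstract}

\title[Secant dimensions by factorisation]{Secant dimensions of
low-dimensional homogeneous varieties by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and results}

We work over an algebraically closed field $K$ of characteristic $0$.
Consider a projective variety $X$ of dimension $n$, homogeneous under a
connected affine algebraic group $G$ and embedded equivariantly as a
spanning subvariety of $\PP(V)$ for some $G$-module $V$. Write $kX$ for its
{\em $k$-th secant variety}, the closure of the set of points that lie in
the span of $k$ points of $X$. The {\em expected codimension} of $kX$ is
$\max\{0,\dim V-(n+1)k\}$. If the actual codimension is larger, then $kX$
and the embedding are called {\em defective}. By an {\em unexpected
hypersurface} we mean a secant variety of codimension $1$ and expected
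codimension $0$.

We recall some standard facts; see \cite[\S\S 23.3, 24.1]{FH}. The group
$G$ may be taken semisimple and simply connected, and $V$ is irreducible,
being generated by a line stable under a Borel subgroup. By the Borel--Weil
theorem $V^*=H^0(X,L)$ for a very ample line bundle $L$. Line bundles on
$X$, which we write additively, are given by their multidegrees. A line
bundle is effective if and only if all its degrees are non-negative, and
(very) ample if and only if they are all positive. We put
$h(A):=\dim H^0(X,A)$. For $1\leq n\leq 3$ the varieties that occur are
\[ \PP^1,\quad \PP^2,\quad \PP^3,\quad Q,\quad \PP^1\times\PP^1,\quad
\PP^1\times\PP^1\times\PP^1,\quad \PP^2\times\PP^1,\quad \mF, \]
where $Q\subset\PP^4$ is the smooth quadric and $\mF$ is the variety of
point-line flags in $\PP^2$.

The five theorems below give all their secant dimensions; every secant
variety that is not named in them is non-defective. Theorems
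\ref{thm:P1P1}--\ref{thm:F} are the four theorems of Baur and Draisma
\cite{BD}. For the projective spaces these authors refer to Alexander and
Hirschowitz \cite{AH}. The quadric $Q$ is missing from the list in their
2007 preprint; quadrics of all dimensions have since been treated by Canino
and Flavi \cite{CF}. We prove these cases as well, since they take only a
few lines.

\begin{thm}\label{thm:Pn}
The defective embeddings of $\PP^1,\PP^2,\PP^3$ and $Q$ are
\begin{enumerate}
\item $\PP^2$ in degree $2$, $\PP^2$ in degree $4$, and $\PP^3$ in degree
$4$, where $2X$, $5X$, and $9X$, respectively, is an unexpected
hypersurface; and
\item $\PP^3$ and $Q$ in degree $2$, where, for $k=2$ and $k=3$
respectively, $kX$ has codimension $3$ instead of $2$ and $(k+1)X$ is an
unexpected hypersurface.
\end{enumerate}
\end{thm}

The next two theorems were also obtained by Catalisano, Geramita and
Gimigliano \cite{CGG05,CGG07}. Laface and Postinghel \cite{LP} extended
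them to any number of factors, using a degeneration whose initial cases are
checked by computer.

\begin{thm}\label{thm:P1P1}
For $d\geq e\geq 1$, the embedding of $\PP^1\times\PP^1$ of degree $(d,e)$
is defective precisely when $e=2$ and $d$ is even. Then $(d+1)X$ is an
unexpected hypersurface.
\end{thm}

\begin{thm}\label{thm:P1P1P1}
For $d\geq e\geq f\geq 1$, the embedding of $\PP^1\times\PP^1\times\PP^1$
of degree $(d,e,f)$ is defective precisely when
\begin{enumerate}
\item $d$ is even and $e=f=1$, where $(d+1)X$ is an unexpected
hypersurface; or
\item $(d,e,f)=(2,2,2)$, where $7X$ is an unexpected hypersurface.
\end{enumerate}
\end{thm}

The last two theorems originate in \cite{BD}.

\begin{thm}\label{thm:P2P1}
For $d,e\geq 1$, the embedding of $\PP^2\times\PP^1$ of degree $(d,e)$ is
defective precisely when
\begin{enumerate}
\item $(d,e)=(2,2m)$, where $(3m+1)X$ has codimension $3$ instead of $2$
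and $(3m+2)X$ is an unexpected hypersurface; or
\item $(d,e)=(3,1)$, where $5X$ is an unexpected hypersurface.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:F}
For $d,e\geq 1$, the embedding of $\mF$ with highest weight
$d\omega_1+e\omega_2$ is defective precisely when $d=e=1$ or $d=e=2$. Then
$2X$, respectively $7X$, is an unexpected hypersurface.
\end{thm}

Later work on $\PP^n\times\PP^1$ \cite{BBC} and on point-line flags
\cite{BCI} takes these three-dimensional cases as known. The general bound
of Blomenhofer and Casarotti \cite{BC} applies to all our varieties, but
leaves open the values of $k$ near $\dim V/(n+1)$.

The proof in \cite{BD} is tropical. It partitions sets of lattice points,
with separate inductions for each variety and dozens of initial cases given
by pictures. We deduce all five theorems from a single criterion instead. A
{\em splitting} of $L$ is a decomposition $L=A+B$ into effective line
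bundles; there are only finitely many. Call it {\em special} if
\begin{equation}\label{eq:special}
\Delta(A,B):=h(A+B)-h(A)-h(B)+1\ <\ (n-1)\bigl(\min\{h(A),h(B)\}-1\bigr).
\end{equation}

\begin{thm}\label{thm:Criterion}
For $1\leq n\leq 3$, the embedding given by $L$ is defective if and only if
$L$ has a special splitting.
\end{thm}

As an illustration take $X=\PP^1\times\PP^1$. For $L=(3,2)$ and
$h(A)\leq h(B)$, condition \eqref{eq:special} reads $2h(A)+h(B)>14$. The
six splittings have $(h(A),h(B))$ equal to $(1,12)$, $(2,8)$, $(2,9)$,
$(3,4)$, $(3,6)$, and $(4,6)$, so this embedding is non-defective. On the
other hand, $(2,2)=(1,1)+(1,1)$ is special.

Several ideas in our proof come from earlier work. That products of
sections cause defectivity is classical, and is exploited in \cite{CGG05}
and \cite{BD}; this is the easy half of Theorem \ref{thm:Criterion}. That
defectivity forces positive-dimensional singular loci goes back to
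Terracini; see \cite{CC02}. Closest to the hard half is Chiantini and
Ciliberto's classification of all defective threefolds \cite{CC04}, in
which quadratic Veronese and Segre embeddings play a leading role. From
their work we borrow the use of tangential projections and the case
distinction by the dimension of the contact locus. We do not use their
classification, nor the Castelnuovo theory behind it. Comparing a
tangential projection with the second fundamental form is a standard
device, and Lemma \ref{lm:Moving}(2) is the prolongation property of
fundamental forms; see \cite{GH}. Irreducibility of $V$ is used in the same
way as in \cite{BC}, which builds on \cite{Ad}. We prove what we need of
all this. Apart from the facts recalled above, Weyl's dimension formula and
Terracini's lemma, we quote only textbook results such as generic
smoothness and Bertini's theorem.

Section \ref{sec:Approach} contains the geometric argument. In Section
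\ref{sec:Criterion} we derive Theorem \ref{thm:Criterion}, together with
the exact codimensions in the defective cases. Sections
\ref{sec:Pn}--\ref{sec:F} solve \eqref{eq:special}, and thereby prove
Theorems \ref{thm:Pn}--\ref{thm:F}.

\section{The factorisation approach}\label{sec:Approach}

\subsection{Double points}

Put $W:=H^0(X,L)$. For $p=(p_1,\ldots,p_k)\in X^k$ let $W(p)\subseteq W$
consist of the sections that are {\em singular}, that is, vanish to order
at least $2$, at every $p_i$. Let $w_k$ be the dimension of $W(p)$ for
general $p$. Terracini's lemma \cite{Te} says that the tangent space to
$kX$ at a general point is spanned by the tangent spaces to $X$ at $k$
general points. Hence
\[ \operatorname{codim} kX=w_k\geq h(L)-(n+1)k. \]
The least $k$ for which this inequality is strict will be called the {\em
critical number} of $L$. It is at least $2$, since $L$ is very ample. The
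embedding is defective if and only if $w_k>0$ for the critical number $k$.

The big Bruhat cell is an open subset $K^n$ of $X$ on which $L$ is trivial,
so we may regard $W$ as a space of polynomials in $n$ variables. We write
$H_x(s)$ for the Hessian of a polynomial $s$ at $x$, viewed as a bilinear
or as a quadratic form. All conditions that we impose on tuples of points
are constructible, so general points may be chosen one at a time, in any
order.

\subsection{Two lemmas}

\begin{lm}\label{lm:Moving}
Let $U$ be a finite-dimensional space of polynomials on $K^n$, and let
$U_m(x)$ consist of its elements that vanish to order at least $m$ at $x$.
For general $x$ the following hold.
\begin{enumerate}
\item If the forms $H_x(s)$, $s\in U_2(x)$, have a common kernel of
dimension $\nu$, then all $s\in U_2(x)$ are singular along an irreducible
variety through $x$ of dimension at least $\nu$.
\item If $U_3(x)\neq 0$, then there is a non-zero cubic form whose partial
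derivatives all lie in $\{H_x(s)\mid s\in U_2(x)\}$.
\end{enumerate}
\end{lm}

\begin{proof}
Near $x$ the spaces $U_m(y)$ form a vector bundle, so any $s\in U_m(x)$
extends to a family $s_y\in U_m(y)$. Let $\dot s\in U$ be the derivative of
this family at $y=x$ in a direction $u$. Differentiating the identities
$(\partial^\alpha s_y)(y)=0$ for $|\alpha|<m$, we find that
\begin{equation}\label{eq:moving}
\dot s+\partial_u s \text{ vanishes to order at least $m$ at $x$.}
\end{equation}

For (1) take $m=2$ and $u$ in the common kernel. Then $\partial_u s$ is
singular at $x$, so $\dot s\in U_2(x)$. This means that $u$ is killed by
the differential of the rational map $y\mapsto U_2(y)$ to a Grassmannian.
By generic smoothness the fibre of this map has dimension at least $\nu$ at
$x$, and all elements of $U_2(x)$ are singular along that fibre.

For (2) let $s\in U$ have order exactly $m\geq 3$ at $x$, with leading form
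$f$. By \eqref{eq:moving} every non-zero $\partial_u f$ is again the
leading form of an element of $U$. So we may lower $m$ until $m=3$, and
then $f$ is as required.
\end{proof}

A ternary quadratic form of rank $2$ defines a pair of lines in $\PP^2$.
Their common point, which is the kernel of the form, is called its {\em
vertex}.

\begin{lm}\label{lm:Conics}
Let $\Sigma$ be a vector space of ternary quadratic forms whose elements of
rank $2$ have infinitely many different vertices. Suppose that
$\dim\Sigma\geq 3$, or that $\Sigma$ contains all partial derivatives of a
non-zero cubic form. Then the rational map on $\PP^2$ defined by $\Sigma$
has a two-dimensional image.
\end{lm}

\begin{proof}
Clearly $\dim\Sigma\geq 2$, so suppose that the image is a curve. Then all
conics in $\Sigma$ are singular. Indeed, if $\dim\Sigma=2$, then the
discriminant has infinitely many zeros on the line $\PP\Sigma$. If
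$\dim\Sigma\geq 3$, then the image curve has degree at least $2$, so the
general conic in $\Sigma$ is reducible.

The conics have no common singular point, so by Bertini's theorem their
base locus is infinite. Hence $\Sigma=z\Sigma_1$ for a linear form $z$ and
a space $\Sigma_1$ of linear forms. We have $\dim\Sigma_1=2$ because the
image is a curve, and $z\notin\Sigma_1$ because the vertex is not constant.
Thus $\Sigma=\langle xz,yz\rangle$ in suitable coordinates. But every cubic
monomial has a partial derivative that is a non-zero scalar multiple of
$x^2$, $y^2$, $z^2$ or $xy$. So no non-zero cubic has all its partial
derivatives in $\Sigma$, a contradiction.
\end{proof}

\subsection{Singular sections factorise}

\begin{prop}\label{prop:Factor}
Suppose that $n\leq 3$. Let $k$ be the critical number of $L$, and let
$p\in X^k$ be general. Then the divisor of every non-zero $s\in W(p)$ is a
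sum of two effective divisors, each of which contains $p_1,\ldots,p_k$.
\end{prop}

\begin{proof}
We may assume that $w_k>0$. Put $W':=W(p_1,\ldots,p_{k-1})$, and let
$N_i\subseteq K^n$ be the common kernel of the forms $H_{p_i}(s)$,
$s\in W(p)$. By symmetry $\nu:=\dim N_i$ does not depend on $i$.

\medskip\noindent{\em Step 1: differentiating a relation.}
The double points at $p_1,\ldots,p_k$ impose dependent conditions, so there
is a non-trivial relation
\begin{equation}\label{eq:relation}
\sum_{i=1}^k \bigl(a_i\,s(p_i)+v_i\cdot\nabla s(p_i)\bigr)=0
\quad\text{for all } s\in W,
\end{equation}
with $a_i\in K$ and $v_i\in K^n$. In any such relation all $v_i$ are
non-zero. For if, say, $v_k=0$, then $a_k\neq 0$ by minimality of $k$, and
all elements of $W'\neq 0$ vanish at the general point $p_k$, which is
absurd.

The relations form a vector bundle near $p$, so we may extend the $a_i$ and
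$v_i$ to rational functions of $p$ satisfying \eqref{eq:relation}. Let
$D_u$ denote the derivative with respect to $p_1$ in the direction $u$.
Applying $D_u$ to \eqref{eq:relation}, and then taking $s$ in $W'$, gives
\begin{equation}\label{eq:derivative}
H_{p_1}(s)(v_1,u)+(D_ua_k)\,s(p_k)+(D_uv_k)\cdot\nabla s(p_k)=0
\quad\text{for all } s\in W'.
\end{equation}
For $s\in W(p)$ only the first term remains. Hence $v_1\in N_1$, and
likewise $v_i\in N_i$ for all $i$. In particular, $\nu\geq 1$.

\medskip\noindent{\em Step 2: the case $\nu\geq n-1$.}
Lemma \ref{lm:Moving}(1), applied to $U=W'$ and $x=p_k$, shows that
$\dv(s)$ has a multiple component through $p_k$ for every non-zero
$s\in W(p)$. By symmetry it has one through each $p_i$. If $D$ is the
reduced union of the multiple components, then $D+(\dv(s)-D)$ is the
required decomposition.

This leaves the case where $n=3$ and $\nu=1$, which we assume from now on.
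Then $N_i=Kv_i$. A relation is determined by its $v_k$, so it is unique up
to a scalar, and $\dim W'=w_k+3\geq 4$. As a general double point imposes
exactly three conditions on $W'$, the rational map defined by $W'$,
\[ \varphi:X\dashrightarrow Y\subseteq\PP(W'^*), \]
has a surface $Y$ as the closure of its image. Note that $\varphi$ does not
depend on $p_k$.

\medskip\noindent{\em Step 3: the line $N_1$ varies with $p_k$.}
Suppose that it does not. Then by symmetry each $N_i$ depends on $p_i$
only, and we may scale the relation so that $v_k$ depends on $p_k$ only.
Now \eqref{eq:derivative} reads
\[ (D_ua_k)\,s(p_k)=-H_{p_1}(s)(v_1,u)\quad\text{for all } s\in W'. \]
If $D_ua_k$ were non-zero, then the hyperplane $\{s\in W'\mid s(p_k)=0\}$
would not depend on $p_k$, and $\varphi$ would be constant. So $a_k$ is
independent of $p_1$, and likewise of $p_2,\ldots,p_{k-1}$.

Fix a general $p_k$. By \eqref{eq:relation}, the single functional
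$s\mapsto a_k\,s(p_k)+v_k\cdot\nabla s(p_k)$ vanishes on $W(q)$ for general
$q\in X^{k-1}$. By continuity it does so for all $q$ in the $G$-stable open
set where $\dim W(q)=w_{k-1}$. These $W(q)$ span a non-zero submodule of
the irreducible module $W$, so the functional vanishes on $W$. This is
impossible, as $v_k\neq 0$ and $L$ is very ample.

\medskip\noindent{\em Step 4: the exceptional plane over $p_1$ maps
birationally to $Y$.}
Let $E\cong\PP^2$ be the exceptional divisor of the blow-up $\tilde X$ of
$X$ at $p_1$. The restriction to $E$ of
$\varphi:\tilde X\dashrightarrow Y$ is given by the space of conics
\[ \Sigma:=\{H_{p_1}(s)\mid s\in W'\}. \]
The forms $H_{p_1}(s)$ with $s\in W(p)$ make up a space of binary quadratic
forms on $K^3/N_1$ without common kernel, so one of them has rank $2$ and
vertex $N_1$. By Step 3, varying $p_k$ yields infinitely many vertices.
Moreover, if $\dim\Sigma\leq 2$, then some non-zero $s\in W'$ vanishes to
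order at least $3$ at $p_1$, so that Lemma \ref{lm:Moving}(2) applies to
$U=W(p_2,\ldots,p_{k-1})$ and $x=p_1$. Hence $\Sigma$ satisfies the
hypotheses of Lemma \ref{lm:Conics}, and $E$ dominates $Y$.

Now $y:=\varphi(p_k)$ is a general point of $Y$, and by generic smoothness
$W(p)$ is the space of linear forms that vanish on the tangent plane to $Y$
at $y$. If $e\in E$ is mapped to $y$, then the pull-backs $H_{p_1}(s)$ of
these linear forms to $E$ are all singular at $e$. This forces $e=N_1$. So
$\varphi|_E$ is generically injective, and hence birational.

\medskip\noindent{\em Step 5: the factorisation.}
By Step 4 the map $\varphi$, taken on its domain of definition in
$\tilde X$, has a rational section with image in $E$. Its generic fibre is
smooth and irreducible and has a rational point, so it is geometrically
irreducible. Thus the fibre over $y$ is an irreducible curve that meets
$E$. The closure $C$ of its image in $X$ therefore contains $p_1$. But $C$
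can be described without singling out $p_1$: it is the closure of the
unique component through $p_k$ of the fibre of $X\dashrightarrow Y$ over
$y$. By symmetry, $C$ contains all of $p_1,\ldots,p_k$.

Finally, let $s\in W(p)$ be non-zero. Step 4 identifies the local rings
$\mO_{Y,y}$ and $\mO_{E,e}$, and the conic $H_{p_1}(s)$ is a product of two
linear forms vanishing at $e$. Hence a local equation of $s$ on $Y$ is a
product of two functions vanishing at $y$. Pulling back, we can write
$s=gg'$ in $\mO_{X,p_k}$, with both $g$ and $g'$ vanishing on $C$. So there
are prime divisors $D$ and $D'$ on $X$, possibly equal, that both contain
$C$ and satisfy $D+D'\leq\dv(s)$. Then $D+(\dv(s)-D)$ is the required
decomposition.
\end{proof}

\section{A numerical criterion}\label{sec:Criterion}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
Suppose that the embedding is defective. Let $k$ be the critical number and
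let $p\in X^k$ be general. For a splitting $L=A+B$, consider the set of
products of a section of $A$ and a section of $B$ that both vanish at
$p_1,\ldots,p_k$. General simple points impose independent conditions. So
this set is $\{0\}$ unless $h(A),h(B)>k$, and then it has dimension at most
$(h(A)-k)+(h(B)-k)-1$. By Proposition \ref{prop:Factor} these finitely many
sets cover $W(p)\neq 0$. Hence some splitting satisfies
\begin{equation}\label{eq:count}
k<\min\{h(A),h(B)\}\quad\text{and}\quad
h(L)-(n+1)k<w_k\leq h(A)+h(B)-2k-1.
\end{equation}
It follows that $\Delta(A,B)<(n-1)k$, and that the splitting is special.

Conversely, let $L=A+B$ be special with $h(A)\leq h(B)$, and put
$j:=h(A)-1$. Multiply a non-zero section of $A$ that vanishes at $j$
general points by all sections of $B$ that vanish there. This gives
$w_j\geq h(B)-j>0$, and \eqref{eq:special} says precisely that
$h(B)-j>h(L)-(n+1)j$. So $jX$ is defective.
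\end{proof}

The same count yields the exact codimensions.

\begin{cor}\label{cor:Codim}
Suppose that $n\leq 3$, that $L=A+B$ is the only special splitting of $L$
up to order, and that $h(A)=h(B)=r$.
\begin{enumerate}
\item If $h(L)>(n+1)r-2n$, then $(r-1)X$ is an unexpected hypersurface.
\item If $n=3$, $A=B$ and $h(L)=4r-6$, then $(r-2)X$ has codimension $3$
instead of $2$, and $(r-1)X$ is an unexpected hypersurface.
\end{enumerate}
In both cases all other secant varieties are non-defective.
\end{cor}

\begin{proof}
By \eqref{eq:count} the critical number $k$ satisfies
\[ k\leq r-1,\qquad h(L)\leq 2r-2+(n-1)k,\qquad 0<w_k\leq 2(r-k)-1. \]
In case (1) this forces $k=r-1$ and $w_k=1$. In case (2) it forces
$k\geq r-2$. Let $a,b$ be a basis of the sections of $A$ that vanish at
$r-2$ general points. Then $a^2,ab,b^2$ are independent and singular at
these points, while $h(L)-4(r-2)=2$. So $k=r-2$ and $w_k=3$. A quadratic
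form in $a,b$ is singular at a further general point $x$ if and only if it
is a multiple of $(b(x)a-a(x)b)^2$, so $w_{r-1}=1$. In both cases $w_j=0$
for $j\geq r$, and $jX$ is non-defective for $j<k$ by the definition of
$k$.
\end{proof}

It remains to list the special splittings. We will find that each $L$ has
at most one, up to order, and that Corollary \ref{cor:Codim} always
applies. Note that $A$ and $B$ are non-zero in a special splitting, since
otherwise \eqref{eq:special} reads $0<0$.

\section{Secant dimensions of $\PP^1$, $\PP^2$, $\PP^3$, and $Q$}
\label{sec:Pn}

Let $A$ and $B$ have degrees $1\leq a\leq b$. On $\PP^1$ we have
$\Delta=0$, so no splitting is special. For the other three varieties,
dividing \eqref{eq:special} by $a$ gives the following conditions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
X & h(d) & \Delta & \text{special if and only if}\\ \hline
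\PP^2 & \binom{d+2}{2} & ab & 2b<a+3\\
\PP^3 & \binom{d+3}{3} & \frac12ab(a+b+4) & 3b(a+b+4)<2a^2+12a+22\\
Q & \frac16(d+1)(d+2)(2d+3) & ab(a+b+3) & 3b(a+b+3)<2a^2+9a+13
\end{array}
\]
The left-hand sides increase with $b$. For $b=a$ the conditions become
$a<3$, $4a^2<22$, and $4a^2<13$, and all three conditions fail for
$(a,b)=(1,2)$ and $(2,3)$. So the special splittings are those with
$a=b\leq 2$ on $\PP^2$ and $\PP^3$, and that with $a=b=1$ on $Q$.

In the three cases of Theorem \ref{thm:Pn}(1) the pair $(r,h(L))$ equals
$(3,6)$, $(6,15)$, and $(10,35)$, and Corollary \ref{cor:Codim}(1) applies.
In the two other cases it equals $(4,10)$ and $(5,14)$, and Corollary
\ref{cor:Codim}(2) applies. Theorem \ref{thm:Pn} follows.

\section{Secant dimensions of $\PP^1\times\PP^1$}\label{sec:P1P1}

For $A=(a_1,a_2)$ and $B=(b_1,b_2)$ we have $h(A)=(a_1+1)(a_2+1)$ and
$\Delta=a_1b_2+a_2b_1$, so that
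\begin{equation}\label{eq:P1P1}
\Delta-(h(A)-1)=a_1(b_2-1)+a_2(b_1-a_1-1).
\end{equation}
For a special splitting this is negative, and it remains so when we
exchange $A$ and $B$ or the two indices. If $a_2=0$, then $b_2\geq 1$ and
\eqref{eq:P1P1} is non-negative. So by symmetry all four degrees are
positive. Now negativity forces $b_1\leq a_1$, and by symmetry $A=B$. Then
\eqref{eq:P1P1} equals $(a_1-1)(a_2-1)-1$.

Up to the order of the factors, the special splittings are therefore
$A=B=(m,1)$ with $m\geq 1$. Here $r=2m+2$ and $h(L)=3r-3$, and Corollary
\ref{cor:Codim}(1) gives Theorem \ref{thm:P1P1}.

\section{Secant dimensions of $\PP^1\times\PP^1\times\PP^1$ and
$\PP^2\times\PP^1$}\label{sec:Products}

Write $X=S\times\PP^1$ with $S=\PP^2$ or $S=\PP^1\times\PP^1$, and
accordingly $A=(A',x)$ and $B=(B',y)$. After exchanging $A$ and $B$ and
permuting the factors, if necessary, we may assume that $B'-A'$ is
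effective. On $(\PP^1)^3$ this is because, among the three degrees of
$B-A$, two are non-negative or two are non-positive. Then $B'$ is ample.
Put $\alpha:=h(A')$, $\beta:=h(B')$, and $\lambda:=h(A'+B')$.

Condition \eqref{eq:special} says that $h(L)-h(B)<3(h(A)-1)$ and
$h(L)-h(A)<3(h(B)-1)$, that is,
\begin{align}
(\lambda-3\alpha)x+(\lambda-\beta)(y+1)&<3(\alpha-1),\label{eq:first}\\
(\lambda-3\beta)y+(\lambda-\alpha)(x+1)&<3(\beta-1).\label{eq:second}
\end{align}

\subsection{The case where $A'=B'$}

We may assume that $x\leq y$. Write $h(tA')=1+c_1t+c_2t^2$. Thus
$(c_1,c_2)=(3a/2,a^2/2)$ if $A'$ has degree $a$ on $\PP^2$, and
$(c_1,c_2)=(a_1+a_2,a_1a_2)$ if $A'=(a_1,a_2)$. Then \eqref{eq:first}
becomes
\[ (4c_2-2)x+(c_1+3c_2)(y-x)<2c_1. \]
Since $A'$ is ample, we have $4c_2\geq 2$ and $3c_2\geq c_1$. Hence
$x=y\geq 1$ and $(2c_2-1)x<c_1$. On $\PP^2$ this holds precisely for $a=1$.
On $\PP^1\times\PP^1$ we have $c_1\leq c_2+1$, so it holds precisely for
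$a_1=a_2=x=1$.

\subsection{The case where $A'\neq B'$}

Now $\beta\geq\alpha+2$, because lowering a degree of the ample bundle $B'$
lowers $h$ by at least $2$. By Sections \ref{sec:Pn} and \ref{sec:P1P1} the
splitting $A'+B'$ on $S$ is not special, so
\[ \lambda\geq\beta+2\alpha-2\geq 3\alpha. \]
The left-hand side of \eqref{eq:first} is therefore at least
$2(\alpha-1)(y+1)$. Hence $\alpha>1$ and $y=0$, and so $x\geq 1$. Now
\eqref{eq:first} and \eqref{eq:second} give the two upper bounds in
\[ 4\alpha+2\beta-4\leq 2\lambda\leq
\min\{6\alpha+\beta-4,\ 2\alpha+3\beta-4\}. \]
It follows that $\beta=2\alpha$ and $\lambda=4\alpha-2$. Thus
$\Delta(A',B')=\alpha-1$, and \eqref{eq:second} forces $x=1$.

On $\PP^2$, with degrees $1\leq a<b$, the equation $\Delta(A',B')=\alpha-1$
reads $2b=a+3$, so $(a,b)=(1,2)$.

On $\PP^1\times\PP^1$ write $A'=(a_1,a_2)$ and $B'=(b_1,b_2)$ with, say,
$b_1>a_1$. The two terms on the right of \eqref{eq:P1P1} are non-negative
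and have sum zero, so both vanish. Suppose that $a_1>0$. Then $b_2=1$, and
$\beta=2\alpha$ gives $b_1-a_1=a_2(a_1+1)$. So $a_2>0$ and
$b_1-a_1\geq 2$, and the second term is positive, a contradiction. Hence
$a_1=0$, and $\beta=2\alpha$ together with $b_2\geq a_2$ gives $b_1=1$ and
$b_2=a_2$.

\subsection{Conclusion}

Up to symmetry we are left with the following splittings, where $m\geq 1$.
All of them are special.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
X & A & B & r=h(A)=h(B) & h(L)\\ \hline
(\PP^1)^3 & (m,0,1) & (m,1,0) & 2m+2 & 4r-4\\
(\PP^1)^3 & (1,1,1) & (1,1,1) & 8 & 4r-5\\
\PP^2\times\PP^1 & (1,m) & (1,m) & 3m+3 & 4r-6\\
\PP^2\times\PP^1 & (1,1) & (2,0) & 6 & 4r-4
\end{array}
\]
Part (2) of Corollary \ref{cor:Codim} applies to the third row, and part
(1) to the others. This gives Theorems \ref{thm:P1P1P1} and
\ref{thm:P2P1}.

\section{Secant dimensions of the flag variety $\mF$}\label{sec:F}

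For $A=(a_1,a_2)$ and $B=(b_1,b_2)$ put
\[ \sigma:=a_1+a_2,\quad \pi:=a_1a_2,\quad \tau:=b_1+b_2,\quad
\rho:=b_1b_2,\quad \mu:=a_1b_2+a_2b_1. \]
We may assume that $1\leq\sigma\leq\tau$, and that $\pi\leq\rho$ if
$\sigma=\tau$. Weyl's formula $2h(A)=(a_1+1)(a_2+1)(a_1+a_2+2)$ gives
\begin{align*}
2h(A)-2&=\pi(\sigma+2)+\sigma^2+3\sigma,\\
2\Delta&=\pi\tau+\rho\sigma+\mu(\sigma+\tau+2)+2\sigma\tau.
\end{align*}
A special splitting has $\Delta<2h(A)-2$, that is,
\begin{equation}\label{eq:F}
\pi\tau+\rho\sigma+\mu(\sigma+\tau+2)+2\sigma(\tau-\sigma)
<\pi(2\sigma+4)+6\sigma.
\end{equation}
There are three cases.
\begin{enumerate}
\item Suppose that $\pi=0$, say $a_2=0$. Then $b_2\geq 1$ and
$\mu\geq\sigma$, so \eqref{eq:F} gives $3\tau-\sigma<4$. Hence
$\sigma=\tau=1$, that is, $A=(1,0)$ and $B=(0,1)$.
\item Suppose that $\pi>0$ and $\tau=\sigma$. Then
$\mu\geq 2\sqrt{\pi\rho}\geq 2\pi$, so \eqref{eq:F} gives
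$4\pi\sigma<6\sigma$. Hence $\pi=1$, $\tau=\sigma=2$, and $A=B=(1,1)$.
\item Suppose that $\pi>0$ and $\tau>\sigma$. Then
$\mu\geq\min\{a_1,a_2\}(\sigma+1)\geq\pi+2$. The left-hand side of
\eqref{eq:F} is at least $\pi+(\pi+2)(2\sigma+3)+2\sigma$, which exceeds
the right-hand side by $6$. So this case does not occur.
\end{enumerate}
The two splittings found have $h(A)=h(B)=r$, with $(r,h(L))=(3,8)$ and
$(8,27)$, and both are special. Corollary \ref{cor:Codim}(1) now gives
Theorem \ref{thm:F}.

\end{document}
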